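# A short proof of lower semicontinuity for quasiconvex integrals of differential forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sil proved that $\int_\Omega f(x,d\omega_1,\dots,d\omega_m)\,dx$ is weakly lower semicontinuous when $f$ is a vectorially ext. quasiconvex Carathéodory integrand with natural growth, each form having its own exponent $p_i\in[1,\infty]$. We give a short proof that applies the definition of quasiconvexity to one explicit Lipschitz test form. Beyond basic real analysis, it uses only the Hardy–Littlewood maximal inequality, the Dunford–Pettis theorem and Cartan's formula. It also removes the smoothness of $\Omega$ and the extra hypothesis imposed when $p_i=1$.

## 1. The theorem and its background

Fix integers $1\le k_1,\dots,k_m\le n$ and exponents $p_1,\dots,p_m\in[1,\infty]$. Put
$$\Lambda=\prod_{i=1}^m\Lambda^{k_i}(\mathbb R^n),\qquad \Lambda'=\prod_{i=1}^m\Lambda^{k_i-1}(\mathbb R^n).$$
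The exterior derivative $d$, the interior product $\iota_z$ with a vector, and the wedge product with a 1-form act on tuples componentwise. A tuple $V$ is *closed* if $dV=0$ in the sense of distributions.

A continuous $g:\Lambda\to\mathbb R$ is *quasiconvex* ("vectorially ext. quasiconvex" in [S]) if
$$\int_{\mathbb R^n}\big[g(\xi+d\phi)-g(\xi)\big]\,dx\ge0\tag{1}$$
for every $\xi\in\Lambda$ and every compactly supported Lipschitz map $\phi:\mathbb R^n\to\Lambda'$.

Let $\Omega\subset\mathbb R^n$ be open and bounded. We consider Carathéodory functions $f:\Omega\times\Lambda\to\mathbb R$ such that, for a.e. $x$ and all $\xi$,
$$f(x,\xi)\le\beta(x)+\sum_{p_i<\infty}b_i(x)|\xi_i|^{p_i}+\sum_{p_i=\infty}\psi_i(|\xi_i|),\tag{2}$$
$$f(x,\xi)\ge-\beta(x)-\gamma\sum_{p_i<\infty}|\xi_i|^{q_i}-\sum_{p_i=\infty}\psi_i(|\xi_i|).\tag{3}$$
Here $0\le\beta\in L^1(\Omega)$ and $\gamma\ge0$. The functions $b_i:\Omega\to[0,\infty)$ are measurable, and the $\psi_i\ge0$ are continuous and increasing. Finally, $q_i=1$ if $p_i=1$, and $1\le q_i<p_i$ otherwise.

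**Theorem 1.** *Let $f$ be a Carathéodory function satisfying (2) and (3), with $f(x,\cdot)$ quasiconvex for a.e. $x$. Let $V^j:\Omega\to\Lambda$ be closed, and suppose that for each $i$ we have $V^j_i\rightharpoonup V_i$ in $L^{p_i}(\Omega)$ (weakly-$*$ if $p_i=\infty$). Then*
$$\int_\Omega f(x,V)\,dx\le\liminf_{j\to\infty}\int_\Omega f(x,V^j)\,dx .$$

The integrals take values in $(-\infty,+\infty]$.

Taking $V^j=d\omega^j$ gives the main semicontinuity theorem of Sil [S, Theorem 4.16], together with its autonomous case [S, Theorem 4.13]. We use the numbering of the arXiv version. Sil makes three further assumptions, none of which we need:

- $\Omega$ is smooth.
- $b_i$ is constant when $p_i=1$.
- When $p_i=1<k_i$, either $\omega_i^j\to\omega_i$ strongly in $L^1$, or $\omega_i^j-\omega_i$ has zero tangential trace.

### Known proofs

For gradients (all $k_i=1$) and a single exponent, the theorem goes back to Morrey [Mo], Acerbi–Fusco [AF] and Marcellini [Ma]. Focardi and Marcellini [FoMa] gave a relatively elementary proof in that setting. Variational integrals of forms were studied in [IL, BDS].

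For constant-rank operators, which include $d$, Fonseca and Müller [FM] treat nonnegative integrands and a single exponent, using Fourier multipliers and Young measures. Guerra and Raiță [GR] give a short proof for signed integrands and a single exponent $1<p<\infty$. They avoid Young measures, but work within the $L^p$ multiplier theory of such operators.

The only proof I know of the full statement with mixed exponents is Sil's. It consists of the following steps:

1. Extension of (1) to unbounded test forms (Lemma 4.4).
2. Anisotropic Lipschitz estimates for $f$, derived from separate convexity (Propositions 4.5 and 4.7).
3. Gauge fixing by $L^p$ estimates for an elliptic boundary value problem, followed by the decomposition lemma for gradients (Lemma 4.9).
4. Compact Sobolev embeddings and De Giorgi slicing (Lemma 4.11).
5. The autonomous case (Theorem 4.13).
6. Three further reductions and the Scorza-Dragoni theorem.

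Sil also records Kristensen's remark that a blow-up proof following [FM] is possible.

### What is new

The contribution is the proof. The weaker hypotheses are a by-product.

The explicit test form (6) below replaces gauge fixing, the decomposition lemma and slicing. It is Lipschitz and compactly supported, so (1) applies to it directly. It can be built around an arbitrary compact set, so the dependence on $x$ is handled by a finite partition. We use none of steps 1–6, and no Fourier multipliers, Young measures, blow-up, Whitney cubes or extension theorem.

Several ingredients are borrowed. Truncating on a sublevel set of the maximal function is the method of [AF]. Choosing the level by a summability argument is standard in Lipschitz truncation; see [DMS]. Averaging Cartan's homotopy formula goes back to de Rham's regularization [dR]; see also [IL]. An $L^\infty$ truncation of closed forms was obtained by Schiffer [Sc], using estimates on simplices and a Whitney-type extension theorem. I have not found formula (6), or the resulting proof, in the literature.

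Sections 2–4 contain the complete proof of Theorem 1. Section 5 contains complements that are not needed for it.

## 2. Notation and standard facts

Functions on $\Omega$ are extended by zero. For a compact set $G$, write
$$G_\varepsilon=\{x:\operatorname{dist}(x,G)\le\varepsilon\}.$$
Norms are Euclidean, so $|\iota_z\xi|\le|z||\xi|$, and $|a\wedge\xi|\le|a||\xi|$ for a 1-form $a$. We use three textbook facts.

**Maximal inequality** [St, Chapter I, §1]. Let $Mw(x)$ be the supremum of the averages of $|w|$ over balls centred at $x$. The sets $\{Mw>\lambda\}$ are open, and
$$|\{Mw>\lambda\}|\le\frac C\lambda\int_{\{|w|>\lambda/2\}}|w|,\qquad \|Mw\|_p\le C_p\|w\|_p\quad(1<p<\infty).$$

**Dunford–Pettis.** A weakly convergent sequence $(w_j)$ in $L^1(\Omega)$ is equi-integrable, meaning that $\sup_j\int_{\{|w_j|>t\}}|w_j|\to0$ as $t\to\infty$. In particular, $\sup_j\int_E|w_j|\to0$ as $|E|\to0$.

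**Cartan's formula.** For a constant vector $z$, we have $d\iota_z+\iota_zd=z\cdot\nabla$.

Fix $\rho\in C_c^\infty(B_1)$ with $0\le\rho\le2/|B_1|$ and $\int\rho=1$, where $B_1$ is the unit ball. For $W\in L^1(\Omega;\Lambda)$ and $s>0$, define
$$A_sW(x)=\int\rho(z)\,W(x+sz)\,dz,\qquad P_sW(x)=\int\rho(z)\,\iota_zW(x+sz)\,dz .$$
Both are smooth in $(x,s)\in\mathbb R^n\times(0,\infty)$. By Lebesgue's differentiation theorem, $A_sW\to W$ a.e. as $s\to0$. Put $c=3\cdot2^{n+1}$.

## 3. The test form

**Lemma 2.** *Let $W\in L^1(\Omega;\Lambda)$ be closed, let $\varepsilon>0$, and let $G$ be compact with $G_{2\varepsilon}\subset\Omega$. Suppose that $MW_i\le\lambda_i$ on $G$ for each $i$, and put*
$$Z=\{\zeta\in\Lambda:|\zeta_i|\le c\lambda_i\text{ for all }i\}.$$
*Then $W$ and $W-A_\varepsilon W$ lie in $Z$ a.e. on $G$. Moreover, every quasiconvex $g$ with $g(0)=0$ satisfies*
$$\int_Gg(W-A_\varepsilon W)\,dx\ge-|G_\varepsilon\setminus G|\,\max_Zg .$$

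*Proof.* We may assume $G\ne\emptyset$. First, for $x\in G_\varepsilon$ and $0<s\le\varepsilon$,
$$d(P_sW)(x)=\partial_sA_sW(x).\tag{4}$$
For smooth closed $W$, this is Cartan's formula $d\iota_zW=z\cdot\nabla W$, evaluated at $x+sz$ and integrated against $\rho(z)$. The general case follows by mollifying $W$, since both sides are integrals of $W$ against bounded kernels supported in $\overline B(x,s)\subset\Omega$.

Second, if $\operatorname{dist}(x,G)\le s$, then $B(x,s)\subset B(y,2s)$ for some $y\in G$. Hence
$$|A_sW_i(x)|,\ |P_sW_i(x)|\ \le\ 2^{n+1}MW_i(y)\ \le\ c\lambda_i/3 .\tag{5}$$

Now let $0<\sigma<\varepsilon$ and define
$$\delta(x)=\min\{\varepsilon,\max\{\sigma,\operatorname{dist}(x,G)\}\},\qquad \phi(x)=\int_\varepsilon^{\delta(x)}P_sW(x)\,ds .\tag{6}$$
The function $\delta$ is 1-Lipschitz, takes values in $[\sigma,\varepsilon]$, and equals $\varepsilon$ outside $G_\varepsilon$. So $\phi$ is Lipschitz and supported in $G_\varepsilon$. By the chain rule and (4), for a.e. $x\in G_\varepsilon$,
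$$d\phi(x)=A_{\delta(x)}W(x)-A_\varepsilon W(x)+d\delta(x)\wedge P_{\delta(x)}W(x).$$
On $G_\varepsilon$ we have $\operatorname{dist}(x,G)\le\delta(x)\le\varepsilon$, so (5) bounds all three terms. Thus $d\phi\in Z$ a.e.

Near $G$ we have $\delta\equiv\sigma$, so $d\phi=A_\sigma W-A_\varepsilon W$ on $G$. Therefore (1), with $\xi=0$, gives
$$0\le\int_{G_\varepsilon}g(d\phi)\le\int_Gg(A_\sigma W-A_\varepsilon W)+|G_\varepsilon\setminus G|\max_Zg .$$
By (5), both $A_\sigma W$ and $A_\sigma W-A_\varepsilon W$ lie in the compact set $Z$ on $G$. Letting $\sigma\to0$ and using bounded convergence proves all the assertions. ∎

## 4. Proof of Theorem 1

Put $W^j=V^j-V$. These tuples are closed and converge weakly to $0$. Let $L=1+\sup_{i,j}\|W^j_i\|_{p_i}$. For integers $t\ge1$, with the convention $t^{1/\infty}=1$, define
$$E_j(t)=\bigcup_{i=1}^m\{MW_i^j>Lt^{1/p_i}\},\qquad Z_t=\{\zeta\in\Lambda:|\zeta_i|\le cLt^{1/p_i}\text{ for all }i\}.$$
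The sets $E_j(t)$ are open. By (2), the integrand is at most of order $t$ on $Z_t$, so discarding $E_j(t)$ will cost a multiple of $t|E_j(t)|$. The next lemma says that this cost can be made small.

**Lemma 3.** $\displaystyle\liminf_{t\to\infty}\,\liminf_{j\to\infty}\,t\,|E_j(t)|=0.$

*Proof.* If $p_i=\infty$, the $i$-th set in the union is empty. If $p_i=1$, then
$$t\,|\{MW^j_i>Lt\}|\le C\int_{\{|W_i^j|>t/2\}}|W^j_i|,$$
which tends to $0$ as $t\to\infty$, uniformly in $j$, by Dunford–Pettis.

The remaining sets lie in $\{h_j>t\}$, where $h_j=\sum_{1<p_i<\infty}(MW^j_i)^{p_i}$. By Fatou's lemma and the maximal inequality,
$$\sum_{t=1}^\infty\liminf_j|\{h_j>t\}|\le\sup_j\int h_j<\infty .$$
Since $\sum1/t=\infty$, it follows that $\liminf_t\liminf_jt\,|\{h_j>t\}|=0$. ∎

We now prove the desired inequality outside a small set. This step does not use the lower bound (3).

**Proposition 4.** *For every $\eta>0$ there are an infinite set $J\subset\mathbb N$ and measurable sets $S_j\subset\Omega$, $j\in J$, such that*
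$$|\Omega\setminus S_j|<2\eta,\qquad\int_{S_j}\big[f(x,V^j)-f(x,V)\big]dx\ge-(3+|\Omega|)\,\eta .$$
*Both this integrand and $W^j$ are essentially bounded on $S_j$, uniformly in $j\in J$.*

*Proof.* We disregard the null set of points $x$ at which the hypotheses on $f(x,\cdot)$ fail. Put
$$F(x,\zeta)=f(x,V(x)+\zeta)-f(x,V(x)),\qquad\kappa(x)=\sup_{t=1,2,\dots}\ \frac1t\max_{Z_t}F(x,\cdot).$$
Then $F(x,\cdot)$ is quasiconvex, $F(x,0)=0$, and $\kappa$ is measurable. For $\zeta\in Z_t$ we have $|V_i(x)+\zeta_i|\le(|V(x)|+cL)\,t^{1/p_i}$. Hence (2) shows that $\kappa<\infty$ a.e.

Make four choices, in this order.

**(a)** Choose $N\ge1$ with $|\{\kappa>N\}|<\eta$.

**(b)** By Lemma 3, choose $t$ and an infinite set $J$ with $Nt|E_j(t)|<\eta$ for $j\in J$. Write $E_j=E_j(t)$ and $Z=Z_t$.

**(c)** Choose finitely many disjoint nonempty compact sets $K^l\subset\{\kappa\le N\}$ such that $|\Omega\setminus\bigcup_lK^l|<\eta$ and
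$$|F(x,\zeta)-F(y,\zeta)|\le\eta\qquad\text{for }x,y\in K^l,\ \zeta\in Z.$$
To do so, cover the separable space $C(Z)$ by countably many balls of diameter $\eta$. Their preimages under $x\mapsto F(x,\cdot)|_Z$ are measurable, because the supremum norm can be computed on a countable dense subset of $Z$. Intersect these preimages with $\{\kappa\le N\}$, make them disjoint, keep finitely many, and approximate each from inside by a compact set.

**(d)** Choose $\varepsilon>0$ such that every $K^l_{2\varepsilon}$ lies in $\Omega$ and $Nt\sum_l|K^l_\varepsilon\setminus K^l|<\eta$. This is possible because the $K^l$ are compact.

Pick $x_l\in K^l$ and put $g_l=F(x_l,\cdot)$, so that $0\le\max_Zg_l\le Nt$. For $j\in J$, apply Lemma 2 to $W^j$, $g_l$ and the compact set $G=K^l\setminus E_j$, with $\lambda_i=Lt^{1/p_i}$. We have
$$G_\varepsilon\setminus G\subset(K^l_\varepsilon\setminus K^l)\cup(K^l\cap E_j).$$
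Summing over $l$ and using (b) and (d), we obtain
$$\sum_l\int_{K^l\setminus E_j}g_l(W^j-A_\varepsilon W^j)\,dx\ge-2\eta .\tag{7}$$

Since $\varepsilon$ is fixed, weak convergence gives $A_\varepsilon W^j\to0$ pointwise. By Lemma 2, both $W^j$ and $W^j-A_\varepsilon W^j$ lie in $Z$ a.e. on $K^l\setminus E_j$, and $g_l$ is bounded and uniformly continuous on $Z$. By bounded convergence, deleting $A_\varepsilon W^j$ from (7) changes the left side by less than $\eta$ for all large $j\in J$. Discard the other indices from $J$.

By (c), replacing $g_l$ with $F(x,\cdot)$ changes the left side by at most a further $\eta|\Omega|$. This gives the asserted inequality with $S_j=\bigcup_lK^l\setminus E_j$.

Finally, $|\Omega\setminus S_j|<2\eta$ by (b) and (c). Almost everywhere on $S_j$ we have $W^j\in Z$ and $|F(x,W^j)|\le\eta+\max_l\max_Z|g_l|$. ∎

*End of the proof of Theorem 1.* Write $f^-=\max\{-f,0\}$. By (3), $f^-(x,V)$ is integrable and the sequence $f^-(x,V^j)$ is equi-integrable. Here we use Dunford–Pettis when $p_i=1$, Hölder's inequality and $q_i<p_i$ when $1<p_i<\infty$, and boundedness when $p_i=\infty$.

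Pass to a subsequence along which $\int_\Omega f(x,V^j)$ tends to the lower limit. Apply Proposition 4 with $\eta=2^{-1},2^{-2},\dots$, each time selecting one index larger than the previous one. After relabelling, we have sets $S_j$ with $\sum_j|\Omega\setminus S_j|<\infty$ and
$$\int_{S_j}f(x,V)\le\int_{S_j}f(x,V^j)+o(1)\le\int_\Omega f(x,V^j)+\int_{\Omega\setminus S_j}f^-(x,V^j)+o(1).$$
The last integral tends to $0$ by equi-integrability. Almost every $x\in\Omega$ belongs to all but finitely many $S_j$. Fatou's lemma, with the integrable minorant $-f^-(x,V)$, now gives
$$\int_\Omega f(x,V)\le\liminf_j\int_{S_j}f(x,V)\le\lim_j\int_\Omega f(x,V^j).\qquad∎$$

## 5. Complements

### 5.1 Lower-order terms

**Corollary 5.** *Let $f:\Omega\times\mathbb R^r\times\Lambda\to\mathbb R$ be Carathéodory, let $u^j\to u$ in measure, and let $V^j,V$ be as in Theorem 1. Suppose that $f(x,u(x),\xi)$ is quasiconvex in $\xi$ for a.e. $x$ and satisfies (2). Suppose also that $f^-(x,u,V)$ is integrable and that $f^-(x,u^j,V^j)$ is equi-integrable. Then*
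$$\int_\Omega f(x,u,V)\le\liminf_j\int_\Omega f(x,u^j,V^j).$$

*Proof.* Pass to a subsequence that realizes the lower limit and along which $u^j\to u$ a.e. Apply Proposition 4 to $f(x,u(x),\xi)$. Let $Z$ be a compact set with $W^j\in Z$ a.e. on $S_j$ for all $j\in J$. The functions
$$e_j(x)=\max_{\zeta\in Z}|f(x,u^j,V+\zeta)-f(x,u,V+\zeta)|$$
tend to $0$ a.e., so $|\{e_j>\eta\}|\to0$. Put $S_j'=S_j\cap\{e_j\le\eta\}$. The integrand in Proposition 4 is uniformly bounded on $S_j$, so for large $j\in J$,
$$|\Omega\setminus S_j'|<3\eta,\qquad\int_{S'_j}\big[f(x,u^j,V^j)-f(x,u,V)\big]\ge-(4+2|\Omega|)\eta .$$
Conclude as in the last paragraph of Section 4. ∎

This contains [S, Theorem 4.19], on weak semicontinuity of $\int f(x,\omega,d\omega)$ in $\prod_iW^{1,p_i}$, which is stated there without proof. Take $u^j=\omega^j$ and $V^j=d\omega^j$. Rellich's theorem gives convergence in measure. Sobolev's embedding makes the subcritical powers of $|\omega_i^j|$ in Sil's lower bound equi-integrable.

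### 5.2 The converse

For completeness, we recall the standard argument that quasiconvexity is also necessary; compare [AF] and [S, Theorem 4.1].

**Proposition 6.** *Let $f:\Omega\times\Lambda'\times\Lambda\to\mathbb R$ be Carathéodory, with $|f(x,u,\xi)|\le\beta(x)+b(u,\xi)$ for some $\beta\in L^1(\Omega)$ and some continuous $b$. Suppose that $I(\omega)=\int_\Omega f(x,\omega,d\omega)$ is lower semicontinuous along sequences for which $\omega^j$ and $d\omega^j$ converge weakly-$*$ in $L^\infty$. Then $f(x,u,\cdot)$ is quasiconvex for a.e. $x$ and all $u$.*

*Proof.* Let $D=(0,1)^n$. Fix an affine map $\omega:\mathbb R^n\to\Lambda'$ and a map $\phi\in C^1_c(D;\Lambda')$, extended periodically. For a cube $Q=x_0+sD\subset\Omega$, put
$$\omega^j=\omega+\mathbf 1_Q\,\tfrac sj\,\phi\big(j(x-x_0)/s\big).$$
Then $\omega^j\to\omega$ uniformly, with bounded gradients. Hence
$$0\le\lim_j\big[I(\omega^j)-I(\omega)\big]=\int_Q\int_D\big[f(x,\omega(x),d\omega+d\phi(y))-f(x,\omega(x),d\omega)\big]\,dy\,dx .$$
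To compute this limit, first replace $\omega^j$ by $\omega$ in the second argument of $f$, using dominated convergence. Then approximate $x\mapsto f(x,\omega(x),\cdot)$ by simple functions in $L^1(Q;C(Z))$, where $Z$ is a large closed ball, and apply the Riemann–Lebesgue lemma for periodic functions.

Since $Q$ is arbitrary, the inner integral is nonnegative for a.e. $x$. By separability and continuity, one null set serves for all $\omega$ and $\phi$. The pair $(\omega(x),d\omega)$ is arbitrary. Translation, scaling and mollification of test forms now give (1). ∎

### 5.3 Quasiaffine functions

The principal algebraic result of Sil's paper [S, Theorem 3.9] is proved there by induction from the case $m=1$, which is quoted from [BDS]. It too has a direct proof. The use of polarization below is in the spirit of [BCO].

**Theorem 7.** *For $f:\Lambda\to\mathbb R$, the following are equivalent.*

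1. *$f(\xi)$ is a finite sum of terms $\langle c_\alpha,\xi_1^{\alpha_1}\wedge\dots\wedge\xi_m^{\alpha_m}\rangle$, with constant forms $c_\alpha$ and wedge powers $\alpha_i\ge0$.*
2. *$f$ is Borel, locally bounded, and always satisfies (1) with equality.*
3. *The function $t\mapsto f(\xi+t\,a\wedge v)$ is affine for all $\xi\in\Lambda$, $a\in\Lambda^1(\mathbb R^n)$ and $v\in\Lambda'$.*

*Proof.* **1 ⇒ 2.** Expand a wedge product of the forms $\xi_i+d\phi_i$, with $\phi$ smooth and compactly supported. Every term containing some $d\phi_i$ is the exterior derivative of a compactly supported form, so its coefficients have integral zero. The Lipschitz case follows by mollification.

**2 ⇒ 3.** Let $a\ne0$ and $0<\theta<1$. Let $h$ be a 1-periodic Lipschitz function with slope $1-\theta$ on $(0,\theta)$ and slope $-\theta$ on $(\theta,1)$. With $D=(0,1)^n$, use the test forms
$$\phi^j(x)=\min\{1/j,\operatorname{dist}(x,\mathbb R^n\setminus D)\}\;h(j\,a\cdot x)\,v .$$
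Their derivatives are uniformly bounded, and $d\phi^j=h'(j\,a\cdot x)\,a\wedge v$ in $D$ outside a set of measure $O(1/j)$. Letting $j\to\infty$ gives
$$f(\xi)=\theta f\big(\xi+(1-\theta)\,a\wedge v\big)+(1-\theta)f\big(\xi-\theta\,a\wedge v\big).$$
Since $\xi$, $v$ and $\theta$ are arbitrary, this is statement 3.

**3 ⇒ 1.** The function $f$ is affine in each coordinate, so it is a polynomial. The quadratic form $\nabla^2f(\xi)$ vanishes on each subspace $a\wedge\Lambda'$. By polarization, so does the associated bilinear form. Differentiating in $\xi$, we find that $\nabla^sf(0)[\zeta^1,\dots,\zeta^s]=0$ whenever two of the arguments lie in a common subspace $a\wedge\Lambda'$.

Fix indices $i_1,\dots,i_s$. Let each $\zeta^l$ be a wedge product of $k_{i_l}$ one-forms, placed in the $i_l$-th factor of $\Lambda$. Then $\nabla^sf(0)[\zeta^1,\dots,\zeta^s]$ is multilinear in all these one-forms. It vanishes when two of them coincide, whether they belong to the same $\zeta^l$ or to different ones.

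This multilinear function is therefore alternating, so it equals $\langle c',\zeta^1\wedge\dots\wedge\zeta^s\rangle$ for a constant form $c'$. By linearity, the same identity holds for all $\zeta^l\in\Lambda^{k_{i_l}}(\mathbb R^n)$. Taylor's formula at $0$ gives statement 1. ∎
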